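\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[mathscr]{eucal}
\def\cG{{\mathcal G}}
\def\cR{{\mathscr R}}
\def\cT{{\mathscr T}}
\def\cM{{\mathscr M}}
\def\bQ{{\mathbb Q}}
\def\bZ{{\mathbb Z}}
\def\bC{{\mathbb C}}
\def\bF{{\mathbb F}}
\def\ord{{\rm ord}}
\newcommand{\heading}[1]{\vskip6mm\begin{center}{\bf #1}\end{center}\vskip2mm}
\newcommand{\para}[1]{\vskip2mm\noindent{\bf #1.}}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\rf}[1]{\vskip1.5mm\noindent[#1]}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{prop}{Proposition}

\begin{document}
\title[A short proof of the Prasad--Yeung theorem]
{A short proof of the Prasad--Yeung theorem on arithmetic fake projective spaces and Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\heading{1. Introduction}

Let $n>3$ be an odd integer, and let $\overline{\cG}$ be a product of $r$ groups ${\rm PU}(n-m_i,m_i)$, $0<m_i<n$. Write $X$ for its symmetric space. The compact dual $X_u$ of $X$ is the product of the Grassmannians ${\bf Gr}_{m_i,n}$. A compact quotient of $X$ by a torsion-free arithmetic subgroup $\Pi$ of $\overline\cG$ is called an {\it arithmetic fake $X_u$} when it has the Betti numbers of $X_u$. The Euler-Poincar\'e characteristics then satisfy $\chi(\Pi)=\chi(X_u)$. Prasad and Yeung [PY2] proved that, for irreducible $\Pi$, this equality alone forces $r=1$ and $n=5$. The aim of this paper is to give a short proof of their theorem.

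\vskip1mm
It is convenient to work in $\cG=\prod_{i=1}^r{\rm SU}(n-m_i,m_i)$. For an irreducible arithmetic subgroup $\Gamma$ of $\cG$, possibly with torsion and not necessarily cocompact, put
$$\nu(\Gamma)=n^r\chi(\Gamma)/\chi(X_u),$$
where $\chi(\Gamma)$ is the orbifold Euler-Poincar\'e characteristic. If $\Gamma$ is the inverse image of $\Pi\subset\overline\cG$, then $\nu(\Gamma)=\chi(\Pi)/\chi(X_u)$. By the classification of groups of type $A$ (see [T1]), $\Gamma$ arises from a $k$-group $G={\rm SU}(A,\sigma)$. Here $k$ is a totally real number field, $A$ is a central simple algebra of degree $n$ over a totally complex quadratic extension $\ell$ of $k$, and $\sigma$ is an involution of $A$ which induces the conjugation $x\mapsto\bar x$ of $\ell/k$. The group $\cG$ is the product of those $G(k_v)$, $v$ real, which are noncompact. Let $\cT_0$ be the set of places $v$ of $k$ such that $v$ splits in $\ell$ and $G$ is not split over $k_v$.

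\vskip1mm
The main result of [PY2] (Theorem 2 there, which rests on Theorem 1) is the following. {\it If $\Gamma$ is cocompact and $1/\nu(\Gamma)$ is an integer, then $k=\bQ$, $\ell=\bQ(\sqrt{-7})$, $n=5$ and $\cT_0=\{2\}$. If $n>7$ or $k=\bQ$, the integrality assumption can be weakened to $\nu(\Gamma)\leqslant 1$.} We prove both theorems, with the same numbering, in \S 3 and \S 4. The examples constructed in [PY2], \S 5, show that the surviving case occurs; we do not repeat that construction.

\vskip1mm
The original proof controls the class number of $\ell$ by the Brauer-Siegel inequality and the regulator bounds of Zimmert and Friedman. It then runs through the possible values of $n$, the degree of $k$ and the discriminant of $k$. This requires databases of quartic and sextic fields and their class numbers, a special search for octic fields, and machine evaluation of Hecke $L$-functions. None of these tools is used here. The elementary bound $h_\ell<D_\ell$ already gives $k=\bQ$ for all $n>7$ at once. For $n=5,7$ and $k\ne\bQ$, it makes the Hilbert class field of $\ell$ so small that the class number drops out of the problem. What remains is a single inequality, (6) below. Together with a congruence modulo $4$ it forces $\ell$ to be an {\it abelian} quartic field, and seven short Bernoulli sums then settle $n=5$ and $n=7$ simultaneously. For $k=\bQ$, one local estimate, uniform in $n$, replaces the tables of [PY2], \S 4. The only tabulated data we need are three discriminant bounds of Odlyzko type and the two smallest discriminants of totally real cubic fields.

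\vskip1mm
The framework, namely Prasad's volume formula [P] and the description of maximal arithmetic subgroups by Borel and Prasad [BP], is that of [PY2]. From [PY2] we also take the idea of looking at the primes in the numerator of the covolume, and the way cocompactness is used in 4.1. Lemmas 1(a) and 2 correspond to 2.3 and 2.5 of that paper, and are proved here directly; see also [ES] for the index when $k=\bQ$. Bounding a class number through the Hilbert class field goes back to Odlyzko and Masley [Ms], and has been applied to covolumes in [PY1], [PY3] and [Th], among others. The congruence is a case of Martinet's relative form [M2] of Stickelberger's theorem.

\heading{2. Preliminaries}

\para{2.1} For a number field $K$, let $D_K$ be the absolute value of its discriminant and $h_K$ its class number. Let $h_{\ell,n}$ be the number of ideal classes of $\ell$ killed by $n$, and $q_v$ the order of the residue field at a finite place $v$ of $k$. We put
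$$d=[k:\bQ],\qquad \Delta=\frac{D_\ell}{D_k^2},\qquad s=\frac{(n-1)(n+2)}4,\qquad C_n=\prod_{j=1}^{n-1}\frac{(2\pi)^{j+1}}{j!}.$$
Thus $s\geqslant7$, and $\Delta$ is the norm of the relative discriminant of $\ell/k$.

Passing to a maximal arithmetic subgroup containing $\Gamma$ divides $\nu(\Gamma)$ by an integer, and affects neither $G$ nor cocompactness. So in all proofs {\it we assume that $\Gamma$ is maximal}. Let $\Lambda=\Gamma\cap G(k)$. We use the following facts from [BP], 1.2, 1.4 and 4.2. The image of $\Gamma$ in $\overline\cG$ consists of $k$-rational points of the adjoint group of $G$. The group $\Gamma$ is the normalizer of $\Lambda$ in $\cG$. For every finite $v$ the closure $P_v$ of $\Lambda$ in $G(k_v)$ is a parahoric subgroup, and $\Lambda=G(k)\cap\prod P_v$. Finally, for the Haar measure $\mu$ of [P] we have $\chi(\Gamma)=\chi(X_u)\mu(\cG/\Gamma)$; the sign is positive because $\dim_\bC X$ is even.

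Let $\cT$ be the finite set of places $v$ which split in $\ell$ and for which $P_v$ is not hyperspecial. It contains $\cT_0$.

\para{2.2} Let $M_v$ be the connected reductive $\bF_{q_v}$-group attached to $P_v$ by Bruhat-Tits theory. Let $\cM_v$ be ${\rm SL}_n$, ${\rm SU}_n$ or ${\rm Sp}_{n-1}$ according as $v$ is split, inert or ramified in $\ell$. For our group, whose Tamagawa number is $1$, Theorem 3.7 of [P] reads
$$\mu(\cG/\Lambda)=D_k^{(n^2-1)/2}\Delta^sC_n^{-d}\prod_v\frac{q_v^{(\dim M_v+\dim\cM_v)/2}}{\#M_v(\bF_{q_v})}.$$
For a group $M$ over $\bF_q$ write $\|M\|=q^{-\dim M/2}\,\#M(\bF_q)$, and set $e_v=\|\cM_v\|/\|M_v\|$. The factor at $v$ above is then $e_v\,q_v^{\dim\cM_v}/\#\cM_v(\bF_{q_v})$. Inserting the order of $\cM_v(\bF_{q_v})$, and writing $L_{\ell|k}=\zeta_\ell/\zeta_k$, we get
\begin{equation}
\nu(\Gamma)=\frac{n^r}{[\Gamma:\Lambda]}\,\cR\prod_v e_v,
\end{equation}
where
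\begin{align}
\cR&=D_k^{(n^2-1)/2}\Delta^sC_n^{-d}\prod_{j=1}^{(n-1)/2}\zeta_k(2j)L_{\ell|k}(2j+1)\\
&=2^{-(n-1)d}\prod_{j=1}^{(n-1)/2}\zeta_k(1-2j)L_{\ell|k}(-2j).
\end{align}
The second expression comes from the functional equations. Since $(1-q^{-2j})(1+q^{-2j-1})<1$ for $q>1$, the product of zeta and $L$-values in (2) is greater than $1$.

\begin{lemm}
{\rm (a)} Every $e_v$ is a positive integer, and $e_v>n$ for $v\in\cT$.

{\rm (b)} For $v\in\cT_0$ we have $e_v>n\,(8q_v/9)^s$.
\end{lemm}

\noindent{\it Proof.} Write $q=q_v$, and suppose first that $P_v$ is maximal. The groups $M_v$ can be read off from [T2], 3.5 and \S 4, and we have
$$\|{\rm GL}_a\|=q^{-a/2}\prod_{j=1}^a(q^j-1),\qquad \|{\rm U}_a\|=q^{-a/2}\prod_{j=1}^a\big(q^j-(-1)^j\big),$$
$$\|{\rm Sp}_{2a}\|=\|{\rm SO}_{2a+1}\|=q^{-a/2}\prod_{j=1}^a(q^{2j}-1).$$
If $v$ is inert, then $M_v={\rm S}({\rm U}_a\times{\rm U}_{n-a})$ for some $a$, and $e_v$ is, up to sign, the Gaussian binomial coefficient $\gauss{n}{a}_{-q}$. If $v$ is ramified, then $M_v$ is isogenous to some ${\rm Sp}_{2a}\times{\rm SO}_{n-2a}$, and $e_v=\gauss{(n-1)/2}{a}_{q^2}$. If $v$ splits, then $G(k_v)$ is ${\rm SL}_{n/d_v}$ of a division algebra of some degree $d_v\,|\,n$, and $d_v>1$ exactly when $v\in\cT_0$. Here $M_v$ is the kernel of the norm of the determinant on $R_{\bF_{q^{d_v}}/\bF_q}({\rm GL}_{n/d_v})$, so
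\begin{equation}
e_v=\prod_{1\leqslant j\leqslant n,\ d_v\nmid j}(q^j-1).
\end{equation}
All these numbers are integers. A smaller parahoric subgroup is the inverse image of a parabolic subgroup $Q$ of $M_v$, and its reductive group is a Levi factor of $Q$. Passing to it therefore multiplies $e_v$ by the index of $Q(\bF_q)$ in $M_v(\bF_q)$. Hence $e_v$ is always an integer. For $v\in\cT\smallsetminus\cT_0$ it is the index of a proper parabolic subgroup of ${\rm SL}_n(\bF_q)$, so $e_v\geqslant(q^n-1)/(q-1)>n$.

It remains to prove (b), which also completes (a). The exponents $j$ in (4) add up to $t=n^2(1-1/d_v)/2$. If $n=5$ or $7$, then $d_v=n$ and $t=n(n-1)/2$. If $n\geqslant9$, then $d_v\geqslant3$ gives $t\geqslant n^2/3$. In both cases
$$t\geqslant n(n+3)/4=s+(n+1)/2.$$
Now $\prod_{j\geqslant1}(1-q^{-j})>\frac12\cdot\frac34\cdot(1-\sum_{j\geqslant3}2^{-j})=\frac9{32}$, and $2^{(n+1)/2}\geqslant8n/5$. Thus $e_v>\frac9{32}q^t\geqslant\frac9{20}nq^s$. As $\frac9{20}>(\frac89)^7\geqslant(\frac89)^s$, (b) follows.\qed

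\para{2.3} The index in (1) is controlled by the reduced norm of $A$.

\begin{lemm}
$[\Gamma:\Lambda]$ divides $n^{r+\#\cT}h_{\ell,n}$.
\end{lemm}

\noindent{\it Proof.} Let $\omega$ be the number of $n$-th roots of unity in $\ell$. The center $Z$ of $\cG$ lies in $\Gamma$, has order $n^r$, and meets $G(k)$ in these roots of unity. So $[Z\Lambda:\Lambda]=n^r/\omega$.

By 2.1 and the Skolem-Noether theorem, an element $\gamma\in\Gamma$ acts on $G$ as conjugation by some $g\in A^\times$, unique up to $\ell^\times$, with $\lambda=g\sigma(g)\in k^\times$. The reduced norm $x$ of $g$ satisfies $x\bar x=\lambda^n$, and $\gamma\mapsto x$ defines a homomorphism $\Gamma\to\ell^\times/\ell^{\times n}$. Its kernel is $Z\Lambda$. Indeed, if $x=z^n$, then $z\bar z=\lambda$, since $k$ is real and $n$ is odd, and so $g/z\in G(k)$. We must therefore show that the order of its image $H$ divides $n^{\#\cT}h_{\ell,n}\,\omega$.

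Let $w$ be a finite place of $\ell$ over $v$. We have $\ord_w(x)+\ord_{\bar w}(x)\equiv0\pmod n$, so $n\,|\,\ord_w(x)$ if $w=\bar w$. The same is true if $v$ splits and $v\notin\cT$, for then $g$ normalizes $P_v={\rm SL}_n({\mathfrak o}_v)$, whose normalizer in ${\rm GL}_n(k_v)$ is $k_v^\times{\rm GL}_n({\mathfrak o}_v)$. Now impose the condition $n\,|\,\ord_w(x)$ at one $w$ over each $v\in\cT$. This defines a subgroup $H_0$ of $H$, of index dividing $n^{\#\cT}$, whose elements satisfy $(x)={\mathfrak a}^n$ for a fractional ideal $\mathfrak a$.

The class of $\mathfrak a$ defines a homomorphism from $H_0$ to a group of order $h_{\ell,n}$. An element of its kernel is represented by a unit $u$ with $u\bar u\in\ell^{\times n}$. The square of this element is represented by $u/\bar u$, which is a root of unity by Kronecker's theorem. As $n$ is odd, the kernel lies in the image of the roots of unity of $\ell$ in $\ell^\times/\ell^{\times n}$. The order of that image divides $\omega$.\qed

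\vskip2mm
Combining (1) and (2) with Lemmas 1 and 2, we obtain our basic inequality.

\begin{prop}
If $\nu(\Gamma)\leqslant1$, then
\begin{equation}
D_k^{(n^2-1)/2}\,\Delta^s\prod_{v\in\cT_0}(8q_v/9)^s<C_n^d\,h_{\ell,n}.
\end{equation}
\end{prop}

\para{2.4} We next estimate the right side of (5). The first argument is a standard one; a bound of the same shape is used in [BP], \S 6.

\begin{lemm}
Every ideal class of $\ell$ contains an integral ideal of norm at most $(D_\ell/3^d)^{1/2}$, and $h_\ell<D_\ell$.
\end{lemm}

\noindent{\it Proof.} For $d=1$ the first assertion is Gauss's bound for reduced binary forms. For $d\geqslant2$ it follows from Minkowski's bound, since the constant $(4/\pi)^d(2d)!/(2d)^{2d}$ is less than $1/3$ for $d=2$, and is multiplied by at most $1/\pi$ when $d$ increases by $1$. So each class contributes at least $3^d/D_\ell$ to $\zeta_\ell(2)$. As $\zeta_\ell(2)\leqslant(\pi^2/6)^{2d}<3^d$, we get $h_\ell<D_\ell$.\qed

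\begin{lemm}
We have $C_n<17.6^s$ for $n\geqslant5$, $\,C_n<12^s$ for $n\geqslant7$, and $C_n<3.25^{(n^2-5)/2}$ for $n\geqslant9$.
\end{lemm}

\noindent{\it Proof.} The initial cases are
\begin{align*}
\log C_5&=20.067\ldots<20.07<7\log17.6,\\
\log C_7&=32.59\ldots<33<13.5\log12,\\
\log C_9&=44.70\ldots<44.75<38\log3.25.
\end{align*}
For every $j$ we have $C_{j+1}/C_j=2\pi(2\pi)^j/j!<2\pi e^{2\pi}<3.25^9$, so the third bound follows by induction. It implies the other two for $n\geqslant9$, because $(n^2-5)/2<2s$ and $3.25^2<12$.\qed

\heading{3. Determining $k$}

\para{3.1} We quote two classical facts about discriminants.

\vskip1mm
(A) {\it A totally complex number field $K$ of degree $N$ has $D_K^{1/N}>3.25$ if $N\geqslant4$, $\,D_K^{1/N}>5.6$ if $N\geqslant8$, and $D_K^{1/N}>9$ if $N\geqslant20$.} These are the unconditional Odlyzko-Poitou bounds, rounded down; see [D], or [M1], Table IV.

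\vskip1mm
(B) {\it The only totally real cubic field of discriminant less than $81$ is $\bQ(\cos\frac{2\pi}7)$, whose discriminant is $49$}; see [C], Table B.4.

\vskip1mm
We also need the following case of the congruence in [M2].

\begin{lemm}
We have $(-1)^d\Delta\equiv0$ or $1\pmod 4$. Moreover, $\ell=k(\sqrt\delta)$ with $N_{k/\bQ}(\delta)\in(-1)^d\Delta\,\bQ^{\times2}$.
\end{lemm}

\noindent{\it Proof.} The elements of $k$ which are integral at all places over $2$ form a principal ideal domain. So its integral closure in $\ell$ has a basis $1,\theta$. Let $\theta^2-\alpha\theta+\beta=0$ be the equation of $\theta$ over $k$, and put $\delta=\alpha^2-4\beta$. Then $\delta$ is totally negative, and the relative discriminant is $\delta{\mathfrak a}^2$ for a fractional ideal $\mathfrak a$ prime to $2$. Taking norms, we get $(-1)^d\Delta=N(\delta)N({\mathfrak a})^2$, which is congruent to $N(\alpha)^2N({\mathfrak a})^2$ modulo $4\bZ_{(2)}$.\qed

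\para{3.2} We can now find all candidates with $k\neq\bQ$.

\begin{prop}
Suppose that $\nu(\Gamma)\leqslant1$ and $k\ne\bQ$. Then $n=5$ or $7$, $h_{\ell,n}=1$, and $\ell$ is either $\bQ(e^{2\pi i/5})$ or $\bQ(\sqrt{-a},\sqrt{-b})$, with $(a,b)$ one of
$$(3,4),\ \ (3,7),\ \ (4,7),\ \ (3,8),\ \ (4,8),\ \ (3,15),\ \ (4,20).$$
\end{prop}

\noindent{\it Proof.} ({\it i}) Let $\rho=D_\ell^{1/2d}$. As $s\geqslant(n^2-1)/4$, the left side of (5) is at least $D_\ell^{(n^2-1)/4}$. Since $h_\ell<D_\ell$, we obtain
$$\rho^{(n^2-5)/2}<C_n.$$
For $n\geqslant9$, Lemma 4 gives $\rho<3.25$, contrary to (A). So $n=5$ or $7$, and the values of $\log C_5$ and $\log C_7$ give $\rho<e^{2.01}<9$. The Hilbert class field of $\ell$ is totally complex, of degree $2dh_\ell\geqslant4h_\ell$, and its root discriminant is again $\rho$. By (A), $h_\ell<5$. Hence $h_{\ell,n}=1$.

Now take $s$-th roots in (5). As $(n^2-1)/2s=2(n+1)/(n+2)\geqslant12/7$, we find that
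\begin{equation}
D_k^{12/7}\Delta<17.6^{\,d}.
\end{equation}
The left side is at least $D_\ell^{6/7}$, so $\rho<17.6^{7/12}<5.4$. By (A), $d\leqslant3$.

\vskip1mm
({\it ii}) Let $d=3$. By Lemma 5, $\Delta$ is $3$, $4$, or at least $7$. Both $3\cdot81^{12/7}$ and $7\cdot49^{12/7}$ exceed $5500>17.6^3$. So (6) and (B) give $k=\bQ(\cos\frac{2\pi}7)$ and $\Delta=3$ or $4$. But $2$ and $3$ are inert in this field, so it has no ideal of norm $3$ or $4$. Therefore $d=2$.

\vskip1mm
({\it iii}) As $17.6^2<310<29^{12/7}$, we have $D_k\leqslant28$. Inequality (6) and Lemma 5 leave the following values of $\Delta$.
$$\begin{array}{ccl}
D_k&D_k^{12/7}>&\Delta\\
5&15.7&1,\,4,\,5,\,8,\,9,\,12,\,13,\,16,\,17\\
8&35&1,\,4,\,5,\,8\\
12&70&1,\,4\\
13\text{ to }28&81&1
\end{array}$$
A prime which is inert in $k$ divides the norm $\Delta$ to an even power. The primes $2,3,13,17$ are inert in $\bQ(\sqrt5)$, and $5$ is inert in $\bQ(\sqrt2)$. Hence either $\Delta$ is a square, or $\Delta=D_k\in\{5,8\}$.

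Let $\delta$ be as in Lemma 5, and let $\delta'$ be its conjugate over $\bQ$. In both cases $\eta=\sqrt\delta\sqrt{\delta'}$ lies in $k$, so $\ell/\bQ$ is Galois. Extend the nontrivial automorphism of $k$ to $\ell$ by $\sqrt\delta\mapsto\sqrt{\delta'}$. This extension has order $2$ if it fixes $\eta$, and order $4$ otherwise. So $\ell$ is biquadratic if $\Delta$ is a square, and cyclic if $\Delta=D_k$.

We finish with the conductor-discriminant formula. In the cyclic case it gives $D_k^3=D_\ell=D_kc^2$, where $c$ is the conductor of a quartic character of $\ell$. Thus $c=D_k$. No character modulo $8$ has order $4$, so $\ell=\bQ(e^{2\pi i/5})$. In the biquadratic case, let $-a$ and $-b$, with $a<b$, be the discriminants of the imaginary quadratic subfields. Then $ab=D_k\Delta$, which by the table is at most $28$ or is one of $32,45,48,80$. So $a$ and $b$ are among $3,4,7,8,11,15,19,20,23,24$, and the pairs with such a product are the seven listed.\qed

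\para{3.3} These eight fields are excluded by the numerator of $\nu(\Gamma)$. Because they are abelian, it is enough to evaluate one factor of (3) for each.

\begin{theo}
Let $\Gamma$ be an irreducible arithmetic subgroup of $\cG$. If $n>7$ and $\nu(\Gamma)\leqslant1$, or if $n=5,7$ and $1/\nu(\Gamma)$ is an integer, then $k=\bQ$.
\end{theo}

\noindent{\it Proof.} Suppose that $k\ne\bQ$. By Proposition 2, $n=5$ or $7$, so $1/\nu(\Gamma)$ is an integer. Put $R=\bZ[1/210]$. We will reach a contradiction by showing that $\nu(\Gamma)\in pR$ for a prime $p>7$. As $h_{\ell,n}=1$, Lemma 2 shows that $[\Gamma:\Lambda]$ is a unit of $R$. By (1) and Lemma 1(a), it therefore suffices to show that $\cR\in pR$.

For a primitive Dirichlet character $\psi$ of conductor $c$ we have ([W], Proposition 4.1 and Theorem 4.2)
\begin{equation}
L(1-j,\psi)=-\frac{c^{j-1}}j\sum_{x=1}^c\psi(x)B_j(x/c),
\end{equation}
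where $B_j$ is the $j$-th Bernoulli polynomial. For $j\leqslant7$, the coefficients of $B_j$ lie in $R$ and $j$ is a unit of $R$. The conductors of the characters of our eight fields are also units of $R$. Up to a power of $2$, (3) is a product of values (7), with $2\leqslant j\leqslant7$ and $\psi$ a character of $\ell$. Thus all its factors lie in $R$, provided that the two conjugate quartic characters modulo $5$ are taken together. So we need only one factor with $j=4$ or $5$ which lies in $pR$.

Write $y=x(c-x)$. From $B_4(T)=T^2(1-T)^2-\frac1{30}$ and $B_5(T)=T(T-1)(T-\frac12)(T^2-T-\frac13)$ we get, for $c>1$,
\begin{align*}
L(-3,\psi)&=-\frac1{2c}\sum_{0<x<c/2}\psi(x)\,y^2&&(\psi\text{ even}),\\
L(-4,\psi)&=\frac1{15c}\sum_{0<x<c/2}\psi(x)\,y\,(c-2x)(c^2+3y)&&(\psi\text{ odd}).
\end{align*}
For $\ell=\bQ(e^{2\pi i/5})$ this gives
$$L_{\ell|k}(-4)=\big|(444+258\,i)/75\big|^2=4\cdot{\bf 293}/25.$$
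For the other fields it gives the following values, where $\psi_D$ is the quadratic character of discriminant $D$.
{\small
$$\begin{array}{ll}
(a,b)&\text{a factor of }\cR\\[1mm]
(3,4)&L(-3,\psi_{12})=(-11^2+35^2)/24=2\cdot{\bf 23}\\
(3,7)&L(-3,\psi_{21})=(-20^2+38^2-68^2-80^2+104^2+110^2)/42=28\cdot{\bf 11}\\
(4,7)&L(-3,\psi_{28})=(-27^2-75^2+115^2-171^2+187^2+195^2)/56=8\cdot{\bf 113}\\
(3,8),(4,8)&L(-4,\psi_{-8})=(3570+3270)/120=3\cdot{\bf 19}\\
(3,15)&L(-4,\psi_{-15})=(48594+86658+109956-22008)/225=32\cdot{\bf 31}\\
(4,20)&L(-4,\psi_{-20})=(156294+394842+367458+138006)/300=6\cdot{\bf 587}
\end{array}$$
}%
In each case the prime in boldface serves as $p$.\qed

\heading{4. Determining $\ell$ and $n$, and the main result}

\para{4.1} In 4.1 and 4.2 we suppose that $k=\bQ$, that $\nu(\Gamma)\leqslant1$, and that $\Gamma$ is cocompact. We first check that $\cT_0$ is not empty.

Because of the involution $\sigma$, the local invariants of $A$ at conjugate places of $\ell$ are opposite. As $n$ is odd, they vanish over the primes which do not split in $\ell$. If $\cT_0$ were empty, all invariants would vanish, and $A$ would be $M_n(\ell)$. Then $G$ would be the special unitary group of an indefinite hermitian form on $\ell^n$. Viewed over $\bQ$, this is an indefinite quadratic form in $2n\geqslant5$ variables, so it represents zero by Meyer's theorem ([S], Ch.\,IV). Thus $G$ would be isotropic over $\bQ$, and by Godement's criterion $\Gamma$ would not be cocompact.

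\para{4.2} Let $p$ be any prime in $\cT_0$. As $d=D_k=1$ and $\Delta=D_\ell$, Proposition 1 and Lemma 4 give
\begin{equation}
(pD_\ell)^s<(9/8)^sC_n\,h_\ell<20^s\,h_\ell.
\end{equation}
Since $p\geqslant2$, $h_\ell<D_\ell$ and $s\geqslant7$, it follows that $D_\ell<10^{s/(s-1)}\leqslant10^{7/6}<15$. So $D_\ell$ is $3$, $4$, $7$, $8$ or $11$. Then $(D_\ell/3)^{1/2}<2$, and $h_\ell=1$ by Lemma 3.

Now (8) says that $pD_\ell<20$. The least primes which split in these five fields are $7$, $5$, $2$, $3$ and $3$ respectively. Hence $D_\ell=7$ and $p=2$. Finally, if $n\geqslant7$, then $C_n<12^s$, and (8) gives $14<\frac98\cdot12=13.5$, which is false. So $n=5$.

\vskip2mm
Together with Theorem 1, this proves the main result.

\begin{theo}
Let $n>3$ be odd, and let $\Gamma$ be an irreducible cocompact arithmetic subgroup of $\cG$ with $\nu(\Gamma)\leqslant1$. Assume that $1/\nu(\Gamma)$ is an integer, or that $n>7$, or that $k=\bQ$. Then $k=\bQ$ $($so $r=1)$, $\ell=\bQ(\sqrt{-7})$, $n=5$ and $\cT_0=\{2\}$.
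\end{theo}

\para{4.3} Let $n$ be odd and $0<m<n$, and let $\Pi$ be a cocompact arithmetic subgroup of ${\rm PU}(n-m,m)$ for which $\chi(X_u)/\chi(\Pi)$ is an integer. This includes the cases $\chi(\Pi)=\chi(X_u)$ and $\chi(\Pi)=\chi(X_u)/n$. Theorem 2, applied to the inverse image of $\Pi$ in ${\rm SU}(n-m,m)$, shows that $n=3$ or $5$. In particular, {\it there is no arithmetic fake ${\bf Gr}_{m,n}$ with $n>5$ odd}. A compact ball quotient of odd complex dimension has negative Euler-Poincar\'e characteristic, by Hirzebruch proportionality. Therefore {\it every arithmetic fake projective space has dimension $2$ or $4$}.

\heading{References}

\rf{BP} Borel, A., Prasad, G., {\it Finiteness theorems for discrete subgroups of bounded covolume in semi-simple groups.} Publ.\,Math.\,IHES {\bf 69} (1989), 119--171.

\rf{C} Cohen, H., {\it A course in computational algebraic number theory.} Graduate Texts in Math.\,{\bf 138}, Springer-Verlag (1993).

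\rf{D} Diaz y Diaz, F., {\it Tables minorant la racine $n$-i\`eme du discriminant d'un corps de degr\'e $n$.} Publ.\,Math.\,d'Orsay {\bf 80}, no.\,6 (1980).

\rf{ES} Emery, V., Stover, M., {\it Covolumes of nonuniform lattices in ${\rm PU}(n,1)$.} arXiv:1107.5281.

\rf{M1} Martinet, J., {\it Petits discriminants des corps de nombres.} Journ\'ees Arithm\'etiques 1980, London Math.\,Soc.\,Lecture Notes {\bf 56} (1982), 151--193.

\rf{M2} Martinet, J., {\it Les discriminants quadratiques et la congruence de Stickelberger.} S\'em.\,Th\'eor.\,Nombres Bordeaux (2) {\bf 1} (1989), 197--204.

\rf{Ms} Masley, J.\,M., {\it Class numbers of real cyclic number fields with small conductor.} Compositio Math.\,{\bf 37} (1978), 297--319.

\rf{P} Prasad, G., {\it Volumes of $S$-arithmetic quotients of semi-simple groups.} Publ.\,Math.\,IHES {\bf 69} (1989), 91--117.

\rf{PY1} Prasad, G., Yeung, S.-K., {\it Fake projective planes.} Inv.\,Math.\,{\bf 168} (2007), 321--370; arXiv:math/0512115.

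\rf{PY2} Prasad, G., Yeung, S.-K., {\it Arithmetic fake projective spaces and arithmetic fake Grassmannians.} Amer.\,J.\,Math.\,{\bf 131} (2009), 379--407; arXiv:math/0602144.

\rf{PY3} Prasad, G., Yeung, S.-K., {\it Arithmetic fake compact Hermitian symmetric spaces of type $A_3$.} arXiv:2306.09605.

\rf{S} Serre, J.-P., {\it A course in arithmetic.} Springer-Verlag (1973).

\rf{Th} Thilmany, F., {\it Lattices of minimal covolume in ${\rm SL}_n({\mathbb R})$.} arXiv:1705.09742.

\rf{T1} Tits, J., {\it Classification of algebraic semisimple groups.} Proc.\,Symp.\,Pure Math.\,{\bf 9} (1966), 33--62.

\rf{T2} Tits, J., {\it Reductive groups over local fields.} Proc.\,Symp.\,Pure Math.\,{\bf 33} (1979), Part 1, 29--69.

\rf{W} Washington, L.\,C., {\it Introduction to cyclotomic fields,} second edition. Graduate Texts in Math.\,{\bf 83}, Springer-Verlag (1997).

\end{document}
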